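\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}{Claim}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Surface bundles with Heegaard splittings of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57M}
\keywords{Heegaard splitting, surface bundle, translation distance}

\begin{abstract}
Johnson characterized the monodromies of closed surface bundles with genus two Heegaard splittings. We give a characterization for every genus $k$, in terms of periodic sequences of $2k-2$ subsurfaces of the fiber. The main step shows that every Heegaard surface in a surface bundle can be isotoped so that all its tangencies with the fibers are saddles. As an application, if the fiber has genus $g$ and $3 \leq k \leq 2g$, then the largest translation distance of a monodromy whose bundle has a genus $k$ splitting is exactly $2k-4$.
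\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus $g \geq 2$ and let $\phi$ be an orientation preserving homeomorphism of $S$. The \textit{surface bundle} $M = M_\phi$ with \textit{monodromy} $\phi$ is the quotient of $S \times \mathbf{R}$ by $(x,t) \sim (\phi(x),t+1)$. We write $\pi : M \rightarrow S^1$ for the bundle map. A subset of $M$ is \textit{horizontal} if it lies in a fiber, and an arc or loop is \textit{vertical} if it is transverse to the fibers. A \textit{Heegaard splitting} $(\Sigma,V,W)$ of genus $k$ is a decomposition of $M$ into two handlebodies $V$, $W$ along a surface $\Sigma$ of genus $k$. The least possible $k$ is the \textit{Heegaard genus} of $M$.

Joining two fibers by a vertical tube on each side gives the \textit{standard} splitting, of genus $2g+1$. Some bundles have much smaller splittings. Johnson~\cite{johnson} proved that $M$ has a genus two splitting exactly when $\phi$ is the composition of a map that cyclically permutes the edges $e_1,\dots,e_{2g}$ of a one-vertex spine of $S$ with Dehn twists about the boundaries of nested neighborhoods of the graphs $e_1 \cup \dots \cup e_i$. To pass to higher genus, we keep the subsurfaces and discard the spine.

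Let $Q \subset S$ be a compact subsurface, possibly disconnected. We say that $P$ results from \textit{adding a band} to $Q$ if $P$ is a regular neighborhood of $Q \cup a$, where $a$ is an arc that meets $Q$ exactly in its endpoints. A \textit{chain of length $n$} for $\phi$ consists of a homeomorphism $\psi$ isotopic to $\phi$ and compact subsurfaces $P_i \subset S$, $i \in \mathbf{Z}$, such that $P_{i+n} = \psi(P_i)$ and, for each $i$, one of $P_i$, $P_{i+1}$ results from adding a band to the other. There are three \textit{moves} on chains, each performed periodically.
\begin{itemize}
\item A \textit{deformation} varies $\psi$ and the $P_i$ continuously through chains.
\item A \textit{slide} replaces an increasing or decreasing run $P_i,\dots,P_j$ by another such run with the same first and last terms.
\item An \textit{exchange} applies when $P_{i-1}$ and $P_{i+1}$ result from adding disjoint bands to $P_i$. It replaces $P_i$ by the result of adding both bands.
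\end{itemize}
The \textit{trace} of the chain is the image of $\bigcup P_i \times [\frac{i}{n},\frac{i+1}{n}]$ in $M_\psi \cong M$.

\begin{Thm}
\label{mainthm}
Let $k \geq 2$. The bundle $M_\phi$ has a genus $k$ Heegaard splitting if and only if there is a chain of length $2k-2$ for $\phi$, with every term a union of disks, that can be changed by moves into a chain in which the complement of every term is a union of disks. Moreover, if $(\Sigma,V,W)$ is any genus $k$ splitting, then $V$ is isotopic to the trace of such a chain.
\end{Thm}

When $k=2$ there are no slides, and the sequence of exchanges corresponds to the induction in~\cite[Section 6]{johnson} that produces Johnson's nested neighborhoods and Dehn twists. For larger $k$ our criterion is a sequence of moves and not a closed formula. Some rigidity has to be lost, since every monodromy occurs when $k = 2g+1$.

Theorem~\ref{mainthm} comes from a normal form for the splitting itself. A closed surface in $M$ is in \textit{saddle position} if every tangency with a fiber is a non-degenerate saddle. A graph is \textit{braided} if its edges are vertical and each vertex has edges leaving it both upward and downward.

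\begin{Thm}
\label{positionthm}
Every Heegaard splitting of $M$ can be isotoped so that $\Sigma$ is in saddle position and both handlebodies have braided spines.
\end{Thm}

The \textit{translation distance} $d(\phi)$ is the least distance that $\phi$ moves a vertex in the curve complex of $S$. Call a splitting \textit{non-standard} if it is neither the standard splitting nor a stabilization of it. Bachman and Schleimer~\cite{bs} proved that a non-standard splitting of genus $k$ forces $d(\phi) \leq 2k-2$. We improve this bound and show that the improvement is best possible for every $k$ below the standard genus.

\begin{Thm}
\label{distthm}
Let $g \geq 2$ and $k \geq 3$.
\begin{enumerate}
\item If $M_\phi$ has a non-standard splitting of genus $k$ then $d(\phi) \leq 2k-4$.
\item There is a $\phi$ such that $M_\phi$ has a splitting of genus $k$ and $d(\phi) \geq 2k-4$.
\end{enumerate}
\end{Thm}

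A splitting of genus at most $2g$ is always non-standard, which gives the following.

\begin{Coro}
\label{distcoro}
For $3 \leq k \leq 2g$, the largest value of $d(\phi)$ among bundles with a genus $k$ splitting is $2k-4$. In particular $M_\phi$ has Heegaard genus $2g+1$ whenever $d(\phi) \geq 4g-3$, and this is false for $d(\phi) = 4g-4$.
\end{Coro}

Zou~\cite{zou} showed that the standard splitting is unstabilized once $d(\phi) \geq 8$. By Corollary~\ref{distcoro}, no constant independent of $g$ forces it to have minimal genus. The same examples show that the constant in the theorem of Biringer and Souto~\cite{bisouto}, that $\pi_1(M_\phi)$ has rank $2g+1$ when $d(\phi)$ is large, must grow at least linearly in $g$. We do not know whether part (1) of Theorem~\ref{distthm} is sharp for $k > 2g$.

Heegaard splittings of torus bundles were classified by Cooper and Scharlemann~\cite{cs}. Theorem~\ref{positionthm} is the analogue for Heegaard surfaces of the theorem of Roussarie~\cite{roussarie} and Thurston~\cite{thurston} that a connected incompressible surface in $M$ is isotopic to a fiber or to a surface in saddle position. The sweep-out arguments of~\cite{bs} and~\cite{johnson} put a strongly irreducible Heegaard surface in a position that may still have center tangencies, and Johnson removes these by hand in genus two. We rely instead on the existence of minimal Heegaard surfaces~\cite{kls} and of almost normal ones~\cite{lackenby}.

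Section~\ref{constrsect} builds a splitting from a chain. In Sections~\ref{outlinesect} through~\ref{mainthmsect} we assume that $\Sigma$ is in saddle position and deduce Theorems~\ref{mainthm} and~\ref{positionthm}. Sections~\ref{normalsect} and~\ref{saddlesect} put $\Sigma$ in saddle position. The two parts of Theorem~\ref{distthm} are proved in Sections~\ref{boundsect} and~\ref{examplesect}.

\section{Constructing a Splitting}
\label{constrsect}

Let $T$ be the trace of a chain of length $n$. Its boundary consists of vertical annuli and the horizontal surfaces between consecutive terms. Each of the latter is a pair of pants together with some annuli, so $\chi(\partial T) = -n$. Every horizontal component has a boundary curve where $\partial T$ continues upward and one where it continues downward. Tilting these components puts $\partial T$ in saddle position.

Conversely, suppose a submanifold of $M$ has boundary in saddle position, with saddles at distinct levels. Its intersection with a fiber gains or loses one band at each saddle, so it is isotopic to the trace of a chain.

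\begin{Lem}
\label{tracelem}
Each move changes the trace by an isotopy. Each term of a chain is $\pi_1$-injective in the trace.
\end{Lem}

\begin{proof}
This is clear for deformations. Along a monotone run we may push all the horizontal surfaces into one level, and the result depends only on the first and last terms. This handles slides. An exchange extends one band upward and the other downward. Apart from collars, it adds two balls, each of which meets the trace in a disk.

Adding a band is injective on fundamental groups. Thus the trace is a graph of spaces with injective edge maps, which proves the second statement.
\end{proof}

Now suppose a chain as in Theorem~\ref{mainthm} is given, and let $V$ be its trace. Since the terms are unions of disks, $V$ consists of balls glued along disks, so it is a disjoint union of handlebodies. By Lemma~\ref{tracelem} and the hypothesis on the final chain, the same holds for the closure $W$ of its complement. A component of $\partial V$ is then the whole boundary of a component of $V$ and of a component of $W$. These two handlebodies form a closed manifold, which must be $M$. Hence $\partial V$ is a Heegaard surface, and its Euler characteristic is $2-2k$.

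\section{Outline of the Converse}
\label{outlinesect}

A \textit{compression body} $C$ is either a handlebody or a connected manifold obtained by attaching one-handles to the side $G \times \{1\}$ of $G \times [0,1]$, where $G$ is a closed orientable surface. We write $\partial_- C = G \times \{0\}$, which is empty for a handlebody, and $\partial_+ C$ for the rest of the boundary. A graph with some valence one vertices on a surface will be called braided if its edges are vertical and all its other vertices have edges leaving both upward and downward.

\begin{Lem}
\label{spinelem}
Let $C \subset M$ be a compression body whose boundary is in saddle position. Then $C$ is a regular neighborhood of $\partial_- C \cup K$ for some braided graph $K$. If $C$ is a handlebody, then its chain can be changed by deformations, slides and inverse exchanges into a chain whose terms are unions of disks.
\end{Lem}

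This generalizes Johnson's lemma on ``almost bundles''~\cite[Lemma 5]{johnson}. We prove it in Sections~\ref{disksect} and~\ref{inductsect}. The second ingredient is the following.

\begin{Lem}
\label{saddlelem}
Every Heegaard surface in $M$ is isotopic to a surface in saddle position.
\end{Lem}

Its proof, in Section~\ref{saddlesect}, uses Lemma~\ref{spinelem} for compression bodies.

\section{Disks in Blocks}
\label{disksect}

Let $C$ be as in Lemma~\ref{spinelem} and set $G = \partial_- C$. For compact subsurfaces of $S$, write $Q \prec P$ if $Q \subset \interior P$ and every component of $P \setminus \interior Q$ meets both $\partial P$ and $\partial Q$. Equivalently, $P$ results from adding zero or more bands to a regular neighborhood of $Q$. If $\mathcal{A}$ is a family of disjoint proper arcs in $P$, let $P|\mathcal{A}$ denote $P$ cut along them. We call $\mathcal{A}$ a \textit{cut system} for $Q$ if $P|\mathcal{A}$ is a regular neighborhood of $Q$. A cut system can be chosen to miss any given family of disjoint arcs that run from $\partial Q$ to $\partial P$ outside $Q$.

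If $Q \prec P$ then $Q$ is $\pi_1$-injective in $P$. A lift of an essential arc of $Q$ to the universal cover of $P$ therefore joins two different boundary lines of a lift of $Q$. Hence:
\begin{itemize}
\item[$(*)$] An essential arc of $Q$ is not homotopic in $P$, with its ends fixed, to a path in $P \setminus \interior Q$.
\end{itemize}

After a small isotopy, $C$ is a cyclic union of \textit{blocks} $P \times [0,1]$ with horizontal slices. Consecutive blocks are joined by thin products, which meet the block $P \times [0,1]$ in $Q^- \times \{0\}$ and $Q^+ \times \{1\}$ with $Q^\pm \prec P$. We call the surfaces $Q^\pm$ \textit{windows}, and we call the components of $P \setminus \interior Q^\pm$ \textit{ledges}. As in Lemma~\ref{tracelem}, the windows are $\pi_1$-injective in $C$. Annular ledges can be created or removed by a small isotopy, and we do this without comment.

A ledge or a boundary circle is \textit{positive} if it lies in $\partial_+ C$ and \textit{negative} if it lies in $G$. A proper arc is positive if both its ends are on positive circles.

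We are free to change the product structure on a block, which moves $Q^+$ relative to $Q^-$ by an isotopy of $P$. A block is \textit{reducible} if, after such a change and possibly after turning it upside down, one of the following holds.
\begin{enumerate}
\item[(I)] There are disjoint, essential, positive arcs $\alpha \subset P \setminus Q^-$ and $\beta \subset P \setminus Q^+$.
\item[(II)] There is an essential, positive arc $\beta \subset P \setminus Q^+$ that is disjoint from a cut system $\mathcal{A}$ for $Q^-$.
\end{enumerate}
This is a two-dimensional version of weak reducibility~\cite{cg,st}. The next proof adapts Gabai's argument with upper and lower disks~\cite{gabai}.

\begin{Lem}
\label{disklem}
Suppose a block contains a properly embedded disk $\Delta$ whose boundary is the union of an essential arc $a$ in a window and an arc $b \subset \partial_+ C$. Then the block is reducible.
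\end{Lem}

\begin{proof}
Assume $a \subset Q^-$. Isotope $\Delta$ so that $b$ meets $\partial P \times [0,1]$ in vertical segments, $\Delta$ is vertical near the top and bottom of the block, and the height function on the rest of $\Delta$ is Morse with distinct critical values. By $(*)$, $b$ does not lie in $P \times \{0\}$. So $a$ is contained in an arc $\bar a$ of $\partial \Delta \cap (P \times \{0\})$, and $\bar a$ is essential in $P$, again by $(*)$.

A regular level $P \times \{s\}$ meets $\Delta$ in null-homotopic loops and positive arcs. At least one of the arcs is essential in $P$. Otherwise we could cut $\Delta$ along the level, keep the piece containing $a$, and cap it off with disks in the level. This would give a singular disk in $P \times [0,s]$ contradicting $(*)$.

For an arc $\gamma$ of intersection, let $\Delta_\gamma$ be the half of $\Delta$ cut off by $\gamma$ that does not contain $a$. Suppose $\gamma$ is essential and $\Delta_\gamma$ contains no other essential arc of this level. We call $\gamma$ \textit{upper} or \textit{lower} according to whether $\Delta_\gamma$ lies above or below the level near $\gamma$. Every regular level has an upper or a lower arc. The capping argument, applied to $\Delta_\gamma$, shows that an upper arc is homotopic into $P \setminus Q^+$. Since the arc is simple and $Q^+$ is $\pi_1$-injective, it is isotopic into $P \setminus Q^+$. In the same way a lower arc is isotopic into $P \setminus Q^-$.

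Near the top of the block each $\Delta_\gamma$ is a thin strip above the level, so there are no lower arcs there. If some level has a lower arc, take the highest interval of regular levels that has one. The next interval has an upper arc. Arcs in levels separated by a single critical point are isotopic in $P$ to disjoint arcs, so (I) holds.

If no level has a lower arc, look just above the bottom of the block. Any essential arc other than the copy of $\bar a$ would be lower. So the copy of $\bar a$ is upper, and $\bar a$ is isotopic into $P \setminus Q^+$. The two arcs of $\bar a \setminus a$ run from $\partial Q^-$ to $\partial P$, so some cut system for $Q^-$ misses $\bar a$. Thus (II) holds.
\end{proof}

\begin{Lem}
\label{windowlem}
If no block is reducible, then each component of each window is a disk or an annulus with one positive and one negative boundary circle.
\end{Lem}

\begin{proof}
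Let $Q$ be the union of the windows, taking one copy from each thin product. It is incompressible, and by Lemma~\ref{disklem} it has no boundary compression toward $\partial_+ C$. The usual surgeries along innermost loops and outermost arcs then give a family of disks, disjoint from $Q$, that cuts $C$ into balls and a copy of $G \times [0,1]$. The components of $Q$ in the balls are disks.

A component of $Q$ in $G \times [0,1]$ with no positive boundary would be parallel to a subsurface of $G$, by~\cite[Proposition 3.1]{waldhausen}. On that subsurface $\pi$ would lift to a real function that is constant on the boundary, so it would have an interior local extremum. This is impossible in saddle position.

Now double $G \times [0,1]$, and the non-disk components of $Q$ in it, along $G \times \{1\}$. The surface $G \times \{1\}$ is incompressible in the double and meets the doubled surface in essential curves. An outermost arc argument shows that a compressing disk for the doubled surface would give a compression of $Q$ or a boundary compression toward $\partial_+ C$. By the loop theorem, the doubled surface is $\pi_1$-injective. But the double of any positive arc is null-homotopic in $G \times [0,2]$. So $Q$ has no essential positive arc. A connected surface with a positive boundary circle and no such arc is of one of the two stated types.
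\end{proof}

\section{Induction on Blocks}
\label{inductsect}

\begin{proof}[Proof of Lemma~\ref{spinelem}]
Start with a decomposition of $C$ in which each block contains at most one saddle of $\partial C$. Suppose some block is reducible.

We first arrange that $Q^+ \prec P|\beta$. This can fail only if $\beta$ cuts off a subsurface $R$ that misses $Q^+$. Then $R$ lies in a positive ledge and is not a disk. Extend those of the other arcs ($\alpha$ or $\mathcal{A}$) that lie in $R$ to a family of disjoint arcs, with ends on $\partial P$, that cuts $R$ into disks. One of these arcs is non-separating, and we replace $\beta$ by a parallel copy of it. In case (I) we then arrange in the same way that $Q^- \prec P|\alpha$.

In case (I), remove neighborhoods of $\alpha \times [0,\frac23]$ and $\beta \times [\frac13,1]$ from $C$. This replaces the block by two blocks, with slices $P|\alpha$ and $P|\beta$, joined along the window $P|(\alpha \cup \beta)$.

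In case (II), we may assume that $Q^-$ is $P|\mathcal{A}$ minus a thin collar, so that $\beta$ meets $Q^-$ in a single arc. Remove a neighborhood of $\beta \times [0,1]$ and continue the cut through the thin product below the block. The slice $P$ becomes $P|\beta$ and the window $Q^-$ becomes $Q^-|\beta$. Since $\prec$ is transitive, this is again a decomposition into blocks.

In both cases we have removed balls that meet $\partial C$ in disks of $\partial_+ C$, so we have only isotoped $\partial_+ C$ into $C$. When $C$ is a handlebody, the operations can be carried out by moves on its chain. Changing the product structure of a block is a deformation. In case (I), slides make $\alpha$ dual to the last band added in the block and $\beta$ dual to the first band removed, and then we perform one inverse exchange. In case (II), we slide and then perform one inverse exchange for each arc of $\mathcal{A}$.

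Let $c(P)$ be the sum of $2b_1 - 1$ over the components of $P$ that are not disks, where $b_1$ is the first Betti number. Cutting along an essential arc strictly lowers $c$. Each reduction thus replaces one member of the multiset $\{c(P)\}$, taken over all blocks, by one or two smaller non-negative integers. So after finitely many reductions no block is reducible, and the windows are as in Lemma~\ref{windowlem}.

The reductions do not alter the negative ledges, so each block still has at most one negative ledge that is not an annulus. Consider a block, and assume that this ledge, if there is one, is at the bottom. Then each annulus of $Q^+$ is parallel to a negative circle of $P$, so every positive arc of $P$ can be isotoped off $Q^+$.

Let $N \subset P$ be the union of the negative bottom ledges and the annuli of $Q^-$. A positive arc in $P \setminus N$ can be isotoped off $Q^-$. It must be inessential in $P$, since otherwise two parallel copies would satisfy (I). Every component of $N$ contains a circle of $\partial P$, and every component of $P \setminus N$ contains a positive circle of $\partial P$. It follows that $P$ is the disjoint union of a regular neighborhood of $N$ and some disks.

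Each block is therefore the union of some balls and a collar of the part of $G$ that it contains. Each ball meets a disk window above and a disk window below, because $Q^\pm \prec P$. Put a vertex in each ball and run a vertical edge through each disk window. Where a disk window abuts a collar, continue the edge across the collar to $G$ by an unknotted vertical arc. The resulting graph $K$ is braided, and $C$ is a regular neighborhood of $G \cup K$. If $G$ is empty then all the slices are unions of disks, which proves the second statement.
\end{proof}

\section{Proof of the Main Theorem}
\label{mainthmsect}

Here we assume Lemma~\ref{saddlelem}, whose proof does not use this section.

\begin{proof}[Proof of Theorems~\ref{mainthm} and~\ref{positionthm}]
Let $(\Sigma,V,W)$ be a splitting of genus $k$. By Lemma~\ref{saddlelem} we may put $\Sigma$ in saddle position. Lemma~\ref{spinelem} then gives braided spines for $V$ and $W$, which proves Theorem~\ref{positionthm}.

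There are $2k-2$ saddles, so $V$ is the trace of a chain $\mathcal{C}$ of length $2k-2$. The closures of the complements of its terms form a chain with trace $W$. Apply Lemma~\ref{spinelem} to $V$ and reverse the moves. This shows that $\mathcal{C}$ is obtained by deformations, slides and exchanges from a chain of unions of disks.

Now apply the lemma to $W$. Passing to complements preserves deformations and slides, and turns an inverse exchange into an exchange. So $\mathcal{C}$ can be changed by further moves into a chain in which the complement of every term is a union of disks. Together with Section~\ref{constrsect}, this proves Theorem~\ref{mainthm}.
\end{proof}

\section{Normal Surfaces}
\label{normalsect}

As in~\cite{johnson}, attaching a \textit{horizontal handle} to a surface means tubing it along a horizontal arc. This creates two saddles and no other tangencies, so it preserves saddle position.

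A closed surface in an ideal triangulation is \textit{normal} if it meets the tetrahedra in triangles and quadrilaterals. It is \textit{almost normal} if it has in addition one exceptional piece, which is an octagon or a pair of normal disks joined by a tube parallel to an edge. The triangulations in the next lemma are the layered ones of~\cite{taut}.

\begin{Lem}
\label{layerlem}
Let $L \subset M$ be a vertical knot. Then $M \setminus L$ has an ideal triangulation in which every disjoint union of normal and almost normal surfaces is isotopic to a surface in saddle position. In particular, it has no normal or almost normal spheres.
\end{Lem}

\begin{proof}
The manifold $M \setminus L$ fibers with a punctured surface $F$ as fiber. Join an ideal triangulation of $F$ to its image under the monodromy by a sequence of diagonal flips, chosen so that every edge is eventually flipped. Cut $M \setminus L$ into slabs $F \times [0,1]$, one for each flip. Each slab contains a box $B \times [0,1]$ over the flipped quadrilateral $B$. Collapsing the vertical segments outside the interiors of the boxes gives an ideal triangulation, with one tetrahedron for each box and with horizontal edges.

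Consider first a surface made of triangles, quadrilaterals and octagons. Its preimage under the collapse is a product outside the boxes, and it meets each box in disks. The boundaries of these disks consist of vertical segments in the sides of the box, arcs in the top and arcs in the bottom. The top arcs and the bottom arcs are two crossingless matchings of the same points of $\partial B$.

Take a top arc $\tau$ whose endpoints are adjacent on $\partial B$. If no bottom arc has the same endpoints, do a band move on the two bottom arcs that end there, creating a copy of $\tau$. This move splits one closed curve in the boundary of the box into two. Set $\tau$ and its copy aside and repeat until the two matchings agree. Performing these band moves at successive heights gives a surface in the box with the prescribed boundary and only saddle tangencies. It is a union of disks, because every band move increased the number of closed curves. Disjoint disks in a ball are determined up to isotopy by their boundaries, so the surface is isotopic to one in saddle position.

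Finally, a tube parallel to an edge is a horizontal handle. The last statement holds because a surface in saddle position has Euler characteristic at most zero.
\end{proof}

\section{Saddle Position}
\label{saddlesect}

A splitting is \textit{strongly irreducible} if every essential disk on one side meets every essential disk on the other. The following was conjectured by Pitts and Rubinstein.

\begin{Thm}[Ketover, Liokumovich and Song~\cite{kls}]
\label{klsthm}
A strongly irreducible Heegaard surface in a closed, oriented Riemannian $3$-manifold other than $S^3$ is isotopic either to a minimal surface, or to the boundary of a tubular neighborhood of a non-orientable minimal surface with a tube attached along one fiber of that interval bundle.
\end{Thm}

For the remaining splittings we use the terminology of~\cite[Section 3]{lackenby}. A \textit{generalized Heegaard splitting} cuts a manifold into a sequence of unions of compression bodies. Consecutive ones meet alternately along their positive boundaries, the \textit{odd} surfaces, and their negative boundaries, the \textit{even} surfaces. Call it \textit{thin} if the odd surfaces are strongly irreducible, the even surfaces are incompressible and contain no spheres, and no odd surface is parallel to an even surface.

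To \textit{amalgamate} along an even surface $G$, choose spines for the compression bodies on both sides of $G$. Then replace $G$ and the two adjacent odd surfaces by $G$ tubed along these spines. Amalgamating along all the even surfaces gives a Heegaard splitting, whose isotopy class does not depend on the choices~\cite[Proposition 3.1]{lackenby}. By Scharlemann and Thompson~\cite{st}, every irreducible Heegaard splitting is the amalgamation of a thin generalized splitting; see~\cite[Theorem 3.4]{lackenby}. We will use this form of a theorem of Rubinstein and Stocking~\cite{stocking}.

\begin{Thm}[{\cite[Theorem 4.2]{lackenby}}]
\label{normalthm}
Suppose a compact, orientable, irreducible $3$-manifold has an ideal triangulation with no normal or almost normal spheres. Then any thin generalized Heegaard splitting can be isotoped so that every component of every odd or even surface is normal or almost normal.
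\end{Thm}

\begin{proof}[Proof of Lemma~\ref{saddlelem}]
Since $M$ is irreducible, a reducible splitting is stabilized. A stabilization can be performed by attaching a small horizontal handle. So we may assume $\Sigma$ is irreducible.

Suppose first that $\Sigma$ is strongly irreducible. Choose a representative of $\phi$ that preserves an area form, and a path of metrics $m_t$ on $S$ with this area form such that $m_t + dt^2$ descends to $M$. In this metric every fiber is minimal. Any other connected minimal surface has isolated tangencies with the fibers, each a possibly multiple saddle (see Hass~\cite{hass}). A small perturbation splits these into ordinary saddles.

In the first case of Theorem~\ref{klsthm} we are now done, because $\Sigma$ separates and so is not a fiber. In the second case, put the non-orientable surface in saddle position. The boundary of a thin tubular neighborhood is then in saddle position too. Over a point where the surface is transverse to the fibers of $\pi$, the interval fiber may be taken to be horizontal. So the tube is a horizontal handle.

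Now suppose $\Sigma$ is not strongly irreducible. Write it as the amalgamation of a thin generalized splitting, which has at least one even surface. If every component of every even surface is isotopic to a fiber, then $\Sigma$ is the standard splitting. This follows from the classification of splittings of $S \times [0,1]$ in~\cite{stproduct}, as in the proof of~\cite[Corollary 3.2]{bs}. The standard splitting is in saddle position, since it bounds the trace of a chain that grows from a disk to the complement of a disk and shrinks back.

Otherwise some even surface $G$ has a component $G_0$ that is not isotopic to a fiber. By the theorem of Roussarie and Thurston we may assume $G_0$ is in saddle position. Then $\pi|_{G_0}$ has no local maximum, so in its graph of level curves every vertex has an edge leaving it upward. A directed cycle in this graph gives a vertical knot $L \subset G_0$.

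Replace $G$ by the boundary of a neighborhood $G \times [0,1]$ with $L$ in its interior. Choose an irreducible Heegaard splitting of $(G_0 \times [0,1]) \setminus N(L)$ that separates $G_0 \times \{0\}$ from $G_0 \times \{1\}$, and pass to a thin generalized splitting of it. Insert this between the two copies of $G$, adding product pieces as needed. The result is a thin generalized splitting of $M \setminus N(L)$ that contains all the original odd and even surfaces. By Theorem~\ref{normalthm} and Lemma~\ref{layerlem}, all of its surfaces can be put in saddle position at once. Now discard the inserted surfaces and one of the copies of $G$. What remains is isotopic in $M$ to the original generalized splitting.

It remains to amalgamate. By Lemma~\ref{spinelem}, the compression bodies on the two sides of an even surface have braided spines. We may assume these spines end at distinct points where the even surface is transverse to the fibers. Tubing along them creates saddles at their ends and at their vertices, and creates no other tangencies. So amalgamation gives a shorter generalized splitting whose surfaces are all in saddle position. Repeating this, we obtain a surface in saddle position that is isotopic to $\Sigma$.
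\end{proof}

\section{Bounding the Translation Distance}
\label{boundsect}

\begin{proof}[Proof of Theorem~\ref{distthm}(1)]
If $\Sigma$ is stabilized, it comes from a non-standard splitting of genus $k-1$, and~\cite[Corollary 3.2]{bs} gives $d(\phi) \leq 2k-4$. If $\Sigma$ is irreducible but not strongly irreducible, then as in Section~\ref{saddlesect} it compresses to an incompressible surface with a component $G_0$ that is not a fiber. By~\cite[Theorem 3.1]{bs},
$$d(\phi) \leq \max\{1,-\chi(G_0)\} \leq 2k-4.$$

So assume $\Sigma$ is strongly irreducible, and consider the sequence of chains given by Theorem~\ref{mainthm}. A term is a \textit{peak} if it contains both its neighbors and a \textit{valley} if it is contained in both. A chain has at most $k-1$ peaks in each period, with equality exactly when peaks and valleys alternate.

Call a chain \textit{low} if some term is a union of disks, and \textit{high} if the complement of some term is a union of disks. Removing a band from a union of disks leaves a union of disks. So these properties can be read from the valleys and the peaks respectively, and only exchanges can affect them.

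Let $c$ be a boundary curve of a term $P_i$. By Lemma~\ref{tracelem}, $c$ is null-homotopic in $V$ only if it bounds a disk component of $P_i$. It is null-homotopic in $W$ only if it bounds a disk component of the complement. These cannot both happen, so $c$ is essential in $\Sigma$. Strong irreducibility then implies that no chain has both a term with a disk component and a term with a complementary disk. In particular no chain is both low and high.

If $c$ is trivial in $S$, then it bounds a disk in $V$ or in $W$ by Scharlemann's no nesting lemma~\cite[Lemma 2.2]{scharlemann}. So it bounds a disk component on one side. It follows that in a chain that is neither low nor high, every term has a boundary curve that is essential in $S$. Choose one such curve for each peak and each valley. Consecutive ones are disjoint, because the surfaces are nested. If there are $p$ peaks in each period, this gives $d(\phi) \leq 2p$. It therefore suffices to find a chain that is neither low nor high and does not alternate.

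Let $\mathcal{C}$ be the first chain in the sequence that is not low. It comes from a low chain by an exchange at a valley that is a union of disks. So its new term has Euler characteristic at least $-1$. The complement of a non-empty union of disks has Euler characteristic at most $-3$, and the previous chain was not high. Hence $\mathcal{C}$ is not high, and we are done unless it alternates.

If $\mathcal{C}$ alternates, then all its peaks have the same Euler characteristic, which is at least $-1$, and its valleys have Euler characteristic at least $0$. There are no slides on $\mathcal{C}$, so the next move other than a deformation is an exchange. The new term has Euler characteristic at least $-2$, so the new chain is not high. It is not low either, since the new term results from adding a band to a term of $\mathcal{C}$. Because $k \geq 3$, the exchange merges two distinct peaks of the period into one. So the new chain has $k-2$ peaks.
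\end{proof}

\section{Examples}
\label{examplesect}

We now prove Theorem~\ref{distthm}(2). The monodromy will be the lift of a braid.

Let $X$ be the unit sphere, with height function $y$ and poles $p_\pm$. We describe a periodic motion of $2g+2$ marked points on $X$, with period one. The two poles are marked and stay fixed. There are $2g-1$ \textit{slow} points, and at time $t$ the $i$th one has longitude $\theta_i = 2\pi(t+i)/(2g-1)$ and height $\frac12 \cos \theta_i$. For $0 < t < \frac12$ their heights are distinct and, taken in order of height, they are alternately falling and rising.

The last marked point $q$ visits the caps $\{y < -\frac12\}$ and $\{y > \frac12\}$ alternately, making $2k-4$ visits in each period. Its height has one critical point during each visit. It is strictly monotone during each \textit{passage} from one cap to the other. All the passages of one period take place while $0 < t < \frac12$.

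Let $S \rightarrow X$ be the double cover branched over the marked points, and let $\phi$ be a lift of the mapping class defined by this motion. Then $M_\phi$ is a double cover of $X \times S^1$, branched over a closed braid. Apart from the poles, the heights of the marked points have $k-1$ local minima in each period: one for the slow points and $k-2$ for $q$. The minima are negative and the maxima are positive.

Lift $y$ to $M_\phi$. Its sublevel sets begin as a solid torus about the circle over $p_-$, and gain a one-handle at each of these local minima. So $\{y \leq 0\}$ is a handlebody of genus $k$, and by symmetry so is $\{y \geq 0\}$. Thus $M_\phi$ has a genus $k$ splitting, however the longitude of $q$ varies. We will use this freedom to make $d(\phi)$ large.

Consider one passage, say an upward one. While it lasts, the slow points keep their order. So we may work in a moving frame, taking parallels to parallels, in which they are at rest. Let $X_0$ be the complement of the poles and the slow points. Extend the path of $q$ along meridians in the two caps, to get a path $\gamma$ in $X_0$ from one pole to the other.

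\begin{Claim}
\label{pathclaim}
The passage can be chosen so that $\gamma$ cannot be homotoped off any essential, non-peripheral simple closed curve in $X_0$.
\end{Claim}

\begin{proof}
About each rising slow point take a thin band of parallels, and remove the point to get a pair of pants $Y_i$. Let $\gamma$ cross each boundary circle of each band once. Inside $Y_i$ we may give it any homotopy class. Indeed the frame is rising there, and by flattening the path toward the parallel through the slow point we can make its vertical speed less than that of the frame. The true height of $q$ is then still increasing.

Up to isotopy, $Y_i$ contains three essential simple arcs with ends on the boundary circles of the band. Let $\gamma$ run so many times around a figure eight in $Y_i$ that it must cross all three, even when its ends are allowed to slide along those circles.

Now straighten $\gamma$, the boundary circles and a given curve $v$ in a complete hyperbolic metric on $X_0$ of finite area, using a short horocycle for any circle that is peripheral. The geodesic $\gamma$ still crosses each circle once, so it keeps its class in each $Y_i$. If $v$ crosses one of the circles, then it contains an essential arc of some $Y_i$, and so meets $\gamma$. Otherwise $v$ lies in some $Y_i$ or in a region between the bands. Since the slow points alternate, each such region is an annulus with one puncture or a disk with at most two. So $v$ is parallel to one of the circles. It therefore separates the poles and meets $\gamma$.

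For a downward passage, use the falling slow points.
\end{proof}

Choose every passage in this way. Number the visits by $j \in \mathbf{Z}$, and let $a_j$ be the meridian arc from $q$ to the nearby pole during the $j$th visit. Carry it by the motion to time zero, and let $c_j \subset S$ be its preimage, which is a simple closed curve. After replacing $\phi$ by its inverse if necessary, $\phi(c_j) = c_{j+2k-4}$.

\begin{Claim}
\label{fillclaim}
The curves $c_j$ and $c_{j+1}$ fill $S$.
\end{Claim}

\begin{proof}
Suppose not. The boundary of the subsurface that they fill is invariant under the covering involution, up to isotopy. By Birman and Hilden~\cite{bh}, we get a simple closed curve $v \subset X$ that has at least two marked points on each side and misses both $a_j$ and $a_{j+1}$.

View these arcs at the end of the passage between the two visits. The arc $a_j$ has been dragged along by $q$, so the union of the two arcs is a path homotopic in $X_0$ to $\gamma$. By Claim~\ref{pathclaim}, $v$ is peripheral in $X_0$. So one side of $v$ contains $q$ and exactly one other marked point. But the side containing $q$ contains both arcs, and hence both poles.
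\end{proof}

For a curve $c$, write $d_c$ for the diameter of the projection to the curve complex of an annulus about $c$. There is a constant $B$ with the following two properties.
\begin{enumerate}
\item[(a)] If three curves $c$, $c'$, $z$ cross pairwise, then $d_c(c',z) \leq B$ or $d_{c'}(c,z) \leq B$ (Behrstock~\cite{behrstock}).
\item[(b)] If every vertex of a geodesic in the curve complex of $S$ crosses $c$, then its projection has diameter at most $B$ (Masur and Minsky~\cite{mm}).
\end{enumerate}

During the $j$th visit, let $q$ circle its pole many extra times. This affects neither the heights nor the two claims, and it changes $c_{j+1}$ relative to $c_{j-1}$ by a high power of the Dehn twist about $c_j$. Doing this for each visit in a period, we may assume that $d_{c_j}(c_{j-1},c_{j+1}) > 4B$ for all $j$.

We show by induction on $l > i$ that $c_i$ crosses $c_l$ and $d_{c_l}(c_i,c_{l-1}) \leq B$. This holds for $l = i+1$. If it holds for $l$, then $d_{c_l}(c_i,c_{l+1}) > 3B$. So $c_i$ crosses $c_{l+1}$ by (b), and $d_{c_{l+1}}(c_i,c_l) \leq B$ by (a). The same argument works with the order reversed. Therefore
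$$d_{c_j}(c_i,c_l) > 2B \qquad \text{whenever } i < j < l.$$

No curve $v$ misses both $c_j$ and $c_{j'}$ with $j < j'$. For $j' = j+1$ this is Claim~\ref{fillclaim}. For larger $j'$, the claim would force $v$ to cross $c_{j+1}$, and (b) would give $d_{c_{j+1}}(c_j,c_{j'}) \leq 2B$.

On the other hand, (b) shows that a geodesic from $c_i$ to $c_l$ has a vertex missing $c_j$ for each $i < j < l$. These vertices are distinct, so the distance from $c_i$ to $c_l$ is at least $l-i-2$. For any curve $z$ and any $m \geq 1$, the triangle inequality in the curve complex now gives
$$(2k-4)m - 2 \;\leq\; d(c_0,\phi^m(c_0)) \;\leq\; m\, d(z,\phi(z)) + 2\, d(z,c_0).$$
Dividing by $m$ and letting $m$ tend to infinity shows that $d(\phi) \geq 2k-4$. This completes the proof of Theorem~\ref{distthm}. \qed

\end{document}
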